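\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\core}{core}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\title{Properly coloured cycles in arc-coloured tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A directed cycle in an arc-coloured digraph is properly coloured if its consecutive arcs always receive different colours.
In 1998, Gutin, Sudakov and Yeo proved that it is NP-complete to decide whether a $2$-arc-coloured digraph has such a cycle, and asked whether this can be decided in polynomial time for tournaments.
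We show that it can.
More generally, we give a deterministic algorithm that finds a shortest properly coloured cycle, if there is one, in time $n^{O(\alpha)}$ in any arc-coloured digraph with $n$ vertices and independence number~$\alpha$.
There is no restriction on the number of colours.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{arc-coloured} digraph is a digraph~$D$ in which each arc~$uv$ has a colour~$c(uv)$.
It is \emph{$2$-arc-coloured} if at most two colours are used.
Walks, paths and cycles in digraphs are always directed, and paths and cycles do not repeat vertices.
A walk is \emph{properly coloured} if any two consecutive arcs on it have different colours.
For closed walks and cycles, the last arc and the first arc also count as consecutive.
When there are only two colours, properly coloured cycles are also called \emph{alternating}.

For undirected graphs, the existence of properly coloured cycles is well understood.
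Grossman and H\"aggkvist~\cite{GH} (for two colours) and Yeo~\cite{Yeo} (in general) showed that an edge-coloured graph~$G$ without such a cycle has a vertex~$z$ that is joined to each component of $G-z$ in at most one colour.
This leads to a recursive polynomial-time test.
We refer to Chapter~16 of~\cite{BJG} and to~\cite{GK} for surveys.

The directed problem is harder.
Already with two colours, it contains the problem of finding an even cycle in a digraph, which was solved by Robertson, Seymour and Thomas~\cite{RST} and by McCuaig~\cite{McCuaig}.
Gutin, Sudakov and Yeo~\cite{GSY} proved that it is NP-complete to decide whether a $2$-arc-coloured digraph contains an alternating cycle (see also~\cite{Nguyen}).
They raised the following problem.

\begin{problem}[Gutin, Sudakov and Yeo~\cite{GSY}] \label{prob:GSY}
Can one decide in polynomial time whether a $2$-arc-coloured tournament contains an alternating cycle?
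\end{problem}

The closest earlier result that we know of is a negative one.
Gourv\`es, Lyra, Martinhon and Monnot~\cite{GLMM} showed that the problem is NP-complete for arc-coloured tournaments if the cycle has to pass through a given vertex.

We answer Problem~\ref{prob:GSY} in the affirmative, for any number of colours and for a larger class of digraphs.
The \emph{independence number} $\alpha(D)$ is the maximum size of a set of vertices spanning no arc of~$D$.
So $\alpha(D)=1$ if $D$ is a tournament or, more generally, a semicomplete digraph.

\begin{theorem} \label{thm:main}
There is a deterministic algorithm that, given an arc-coloured digraph~$D$ on $n$ vertices, finds a shortest properly coloured cycle in~$D$ or reports that $D$ has no properly coloured cycle.
Its running time is $O(n^{56\alpha(D)})$.
\end{theorem}

The algorithm does not need to know $\alpha(D)$, and we have not tried to optimise the constant~$56$.
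Unless $\mathrm{P}=\mathrm{NP}$, the positive answer to Problem~\ref{prob:GSY} does not extend to \emph{tripartite tournaments}, that is, orientations of complete tripartite graphs.

\begin{proposition} \label{prop:hard}
It is NP-complete to decide whether a $2$-arc-coloured tripartite tournament contains an alternating cycle.
\end{proposition}

Three parts are needed here.
Indeed, on an alternating cycle in a bipartite digraph, the arcs leaving one part all have the same colour and the remaining arcs all have the other colour.
So the bipartite case reduces to two acyclicity tests.
We do not know whether the running time in Theorem~\ref{thm:main} can be improved to $f(\alpha(D))\, n^{O(1)}$ for some function~$f$.

\section{Notation and sketch proof} \label{sec:notation}

Our digraphs have no loops and no parallel arcs, but may have cycles of length two.
We write $V(D)$ and $A(D)$ for the sets of vertices and arcs of~$D$.
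In Sections~\ref{sec:notation}--\ref{sec:counting}, $D$ is an arc-coloured digraph on $n \ge 2$ vertices with a fixed linear order on~$V(D)$.
Sequences of vertices of equal length, and in particular paths of equal length, are compared lexicographically.

The \emph{length} of a walk is its number of arcs, counted with repetition.
For a path $P=p_0p_1\dots p_t$ and $s\le t$, let $P^s:=p_0p_1\dots p_s$.
Two paths of positive length are \emph{parallel} if they have the same length, the same first arc and the same last arc.

A \emph{passage} is a triple $\bx=(x,a,b)$, where $x$ is a vertex and $a,b$ are distinct colours.
It describes a visit to~$x$ that arrives in colour~$a$ and leaves in colour~$b$.
The \emph{reverse} of~$\bx$ is $\overline{\bx}:=(x,b,a)$.
The passages of a properly coloured path $P=p_0\dots p_t$ are
\[
	P\langle i\rangle := \bigl(p_i,\ c(p_{i-1}p_i),\ c(p_ip_{i+1})\bigr) \qquad \text{for } 1\le i\le t-1,
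\]
and we set $\core(P):=\{P\langle i\rangle : 2\le i\le t-2\}$.
Similarly, a properly coloured closed walk has one passage for each of its visits to a vertex.

For passages $\bx=(x,a,b)$ and $\by=(y,a',b')$, we write $\bx\perp\by$ if
\begin{enumerate}[label={\rm(S\arabic*)}]
	\item $x\ne y$; \label{itm:S1}
	\item $xy\notin A(D)$ or $c(xy)\in\{a,b'\}$; \label{itm:S2}
	\item $yx\notin A(D)$ or $c(yx)\in\{a',b\}$. \label{itm:S3}
\end{enumerate}
This relation is symmetric.
Informally, it says that no arc gives a properly coloured shortcut between the two visits.

Let $P$ be a properly coloured path of length~$t$.
We call $P$ \emph{chordless} if $P\langle i\rangle\perp P\langle j\rangle$ for all $1\le i,j\le t-1$ with $|i-j|\ge2$.
We say that $P$ \emph{admits} a passage~$\by$ if $\by$ is a passage of~$P$, or if $\by\perp\bz$ for all $\bz\in\core(P)$.

\subsection{Sketch proof of Theorem~\ref{thm:main}}

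Suppose that $D$ has a properly coloured cycle, and let $g$ be the minimum length of such a cycle.
Among all properly coloured cycles $v_0v_1\dots v_{g-1}v_0$, with all choices of the starting vertex, take the one for which the sequence $v_0v_1\dots v_{g-1}$ is lexicographically smallest.
We call it the \emph{first cycle} of~$D$.

We grow paths one arc at a time, and discard a path when comparison with another one shows that it is not an initial segment of the first cycle.
Pruning a list of candidates for the initial segments of a lexicographically extreme solution is familiar from the left set technique of Ogiwara and Watanabe~\cite{OW}, and pruning lists of paths goes back to Monien~\cite{Monien}.
The absence of shortcuts in a minimal solution is also exploited by Chudnovsky, Scott and Seymour~\cite{CSS} in their algorithm for disjoint paths in tournaments.
We do not need any results from these papers.

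Our rule for discarding paths comes from the following observation.
Replace an initial segment of the first cycle by a lexicographically smaller properly coloured path parallel to it.
This cannot produce a cycle.
In fact, the new segment must have a passage whose reverse occurs later on the first cycle, and every initial segment of the first cycle admits that reverse.

Formally, let $P$ and $Q$ be properly coloured paths of the same length~$t$.
We say that $P$ \emph{eliminates}~$Q$ if $P<Q$ and there exists $1\le s\le t$ such that
\begin{enumerate}[label={\rm(E\arabic*)}]
	\item $P^s$ and $Q^s$ are distinct and parallel; \label{itm:E1}
	\item there is no $\bx=(x,a,b)\in\core(P^s)$ such that $x\notin V(Q^s)$ and $Q$ admits~$\overline{\bx}$. \label{itm:E2}
\end{enumerate}
Note that in~\ref{itm:E2} it is the whole of~$Q$, and not just~$Q^s$, that is asked to admit~$\overline{\bx}$.
The first lemma, proved in Section~\ref{sec:shortest}, says that eliminated paths can safely be discarded.

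\begin{lemma} \label{lma:safe}
Let $v_0v_1\dots v_{g-1}v_0$ be the first cycle of~$D$ and let $1\le t\le g-1$.
Then the path $v_0v_1\dots v_t$ is chordless and is not eliminated by any properly coloured path.
\end{lemma}

The second lemma says that few paths are left afterwards.
It is proved in Section~\ref{sec:counting}, and is the only place where the independence number is used.

\begin{lemma} \label{lma:few}
Let $\cF$ be a family of pairwise parallel chordless properly coloured paths in~$D$, none of which eliminates another.
Then $|\cF|\le n^{28\alpha(D)-7}$.
\end{lemma}

Theorem~\ref{thm:main} follows quickly from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cK_1$ be the set of all paths of length one.
For $t=2,\dots,n-1$ in turn, we compute
\begin{itemize}
	\item the set $\cK'_t$ of chordless properly coloured paths~$Q$ of length~$t$ with $Q^{t-1}\in\cK_{t-1}$;
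	\item the set $\cK_t$ of paths in $\cK'_t$ that are not eliminated by any path in~$\cK'_t$.
\end{itemize}
For each~$t$ and each $q_0\dots q_t\in\cK_t$, we then check whether $q_0\dots q_tq_0$ is a properly coloured cycle in~$D$.
We output a shortest cycle found in this way.
If none is found, then we report that $D$ has no properly coloured cycle.

Any cycle that we output is properly coloured.
Conversely, suppose that $D$ has a properly coloured cycle and let $v_0\dots v_{g-1}v_0$ be its first cycle.
By Lemma~\ref{lma:safe} and induction on~$t$, we have $v_0\dots v_t\in\cK_t$ for all $1\le t\le g-1$.
Hence a cycle of length~$g$ is found, and the algorithm is correct.

Let $\alpha:=\alpha(D)$.
Each $\cK_t$ splits into at most $n^4$ families of pairwise parallel paths, and Lemma~\ref{lma:few} applies to each of them.
Thus
\[
	|\cK_t|\le n^{28\alpha-3} \qquad\text{and}\qquad |\cK'_{t}|\le n|\cK_{t-1}|\le n^{28\alpha-2}.
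\]
Testing whether a path is chordless takes time~$O(n^2)$, and testing whether it admits a given passage takes time~$O(n)$.
So we can test whether one path eliminates another in time~$O(n^3)$.
Therefore each of the fewer than $n$ rounds takes time $O(n^{56\alpha-4}\cdot n^3)$, and the total running time is $O(n^{56\alpha})$.
\end{proof}

\section{Shortest properly coloured cycles} \label{sec:shortest}

This section contains the proof of Lemma~\ref{lma:safe}.
We begin with two ways of shortening a properly coloured closed walk.
The first uses a chord.

\begin{proposition} \label{prop:chord}
Let $C$ be a shortest properly coloured cycle in~$D$.
If $\bx$ and $\by$ are the passages of~$C$ at two distinct vertices that are not consecutive on~$C$, then $\bx\perp\by$.
\end{proposition}

\begin{proof}
Let $\bx=(x,a,b)$ and $\by=(y,a',b')$.
By symmetry, it is enough to verify~\ref{itm:S2}.
Suppose that $xy\in A(D)$ and $c(xy)\notin\{a,b'\}$.
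The subpath of~$C$ from $y$ to~$x$ starts in colour~$b'$ and ends in colour~$a$.
Together with the arc~$xy$, it forms a properly coloured cycle.
This cycle misses the successor of~$x$ on~$C$, so it is shorter than~$C$, a contradiction.
\end{proof}

The second uses a repeated vertex.
Call a properly coloured closed walk \emph{good} if it visits each vertex at most twice and none of its passages is the reverse of another.

\begin{proposition} \label{prop:good}
If $W$ is a good closed walk in~$D$ that is not a cycle, then $D$ contains a properly coloured cycle shorter than~$W$.
\end{proposition}

\begin{proof}
By induction on the length of~$W$, it is enough to find a good closed walk shorter than~$W$.
Let $w$ be a vertex that $W$ visits twice, with passages $(w,a,b)$ and $(w,a',b')$.
Cutting $W$ at these two visits gives two shorter closed walks.
One leaves~$w$ in colour~$b$ and returns in colour~$a'$, and the other leaves in colour~$b'$ and returns in colour~$a$.
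Since $W$ is good, $a'\ne b$ or $b'\ne a$.
So at least one of the two closed walks is properly coloured.
It visits $w$ exactly once and inherits all its other passages from~$W$, so it is good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:safe}]
Let $C:=v_0\dots v_{g-1}v_0$ and $Q:=v_0\dots v_t$.
For $1\le j\le g-1$, let $\by_j$ be the passage of~$C$ at~$v_j$.
So $\by_j=Q\langle j\rangle$ for $j\le t-1$.
By Proposition~\ref{prop:chord},
\begin{align}
	\by_i\perp\by_j \quad\text{for all $1\le i,j\le g-1$ with $|i-j|\ge2$.} \label{eqn:perp}
\end{align}
In particular, $Q$ is chordless.
Moreover,
\begin{align}
	\text{$Q$ admits $\by_j$ for all $1\le j\le g-1$.} \label{eqn:admits}
\end{align}
Indeed, if $j\le t-1$, then $\by_j$ is a passage of~$Q$.
If $j\ge t$, then \eqref{eqn:perp} gives $\by_j\perp\by_i$ for all $2\le i\le t-2$.

Suppose for a contradiction that a properly coloured path $P=p_0\dots p_t$ eliminates~$Q$, and let $s$ satisfy \ref{itm:E1} and~\ref{itm:E2}.
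Since $P<Q$ and $P^s\ne Q^s$, we have $P^s<Q^s$.
Let
\[
	W:=p_0p_1\dots p_sv_{s+1}\dots v_{g-1}v_0
\]
be obtained from~$C$ by replacing $Q^s$ with~$P^s$.
As $P^s$ and $Q^s$ are parallel, $W$ is a properly coloured closed walk of length~$g$.
It is not a cycle, because $C$ is the first cycle and $P^s<Q^s$.
So $W$ is not good, by Proposition~\ref{prop:good} and the minimality of~$g$.

Neither $p_0\dots p_s$ nor $v_{s+1}\dots v_{g-1}$ repeats a vertex, so $W$ visits each vertex at most twice.
Hence there exist $0\le i\le s<j\le g-1$ such that $p_i=v_j$ and the passages of~$W$ at these two visits are reverses of each other.
Since $j>s$, we have $p_i\notin V(Q^s)$.
On the other hand, $p_0,p_1,p_{s-1},p_s\in V(Q^s)$ by~\ref{itm:E1}.
Thus $2\le i\le s-2$, and the two passages are $\bx:=P\langle i\rangle\in\core(P^s)$ and $\overline{\bx}=\by_j$.
By~\eqref{eqn:admits}, $Q$ admits~$\overline{\bx}$.
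This contradicts~\ref{itm:E2}.
\end{proof}

\section{Counting chordless paths} \label{sec:counting}

We now turn to Lemma~\ref{lma:few}.
A sequence of passages $\bx_1,\dots,\bx_k$ is \emph{neutral} if $\bx_i\perp\overline{\bx}_j$ for all distinct $i,j\le k$.
We will show that neutral sequences are short, and that a large family as in Lemma~\ref{lma:few} yields a long one.

\begin{proposition} \label{prop:neutral}
Every neutral sequence in~$D$ has at most $4\alpha(D)-1$ terms.
\end{proposition}

\begin{proof}
Let $\bx_1,\dots,\bx_k$ be neutral with $k\ge1$, and write $\bx_i=(x_i,a_i,b_i)$.
The vertices $x_1,\dots,x_k$ are distinct by~\ref{itm:S1}.
Suppose that $x_ix_j\in A(D)$.
Applying \ref{itm:S2} to $\bx_i\perp\overline{\bx}_j$ and to $\overline{\bx}_i\perp\bx_j$, we obtain
\[
	c(x_ix_j)\in\{a_i,a_j\}\cap\{b_i,b_j\}.
\]
Since $a_i\ne b_i$ and $a_j\ne b_j$, it follows that $a_i=b_j$ or $a_j=b_i$.

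Therefore, for any set~$L$ of colours, the set $X_L:=\{x_i : a_i\in L,\ b_i\notin L\}$ spans no arc.
If $L$ contains each colour independently with probability~$1/2$, then the expected size of~$X_L$ is~$k/4$.
As $X_\emptyset=\emptyset$, some~$L$ satisfies $|X_L|>k/4$.
Hence $k<4\alpha(D)$.
\end{proof}

We will use the notion of admitting a passage only through the next observation.

\begin{proposition} \label{prop:admit}
Let $Q=q_0\dots q_t$ be a chordless properly coloured path that admits a passage $\by=(y,a,b)$.
If $2\le h\le t-2$ and $y\notin\{q_{h-1},q_h,q_{h+1}\}$, then $\by\perp Q\langle h\rangle$.
\end{proposition}

\begin{proof}
If $\by=Q\langle j\rangle$ for some~$j$, then $|j-h|\ge2$, and we are done as $Q$ is chordless.
Otherwise $\by\perp\bz$ for all $\bz\in\core(Q)$, and $Q\langle h\rangle\in\core(Q)$.
\end{proof}

By Proposition~\ref{prop:neutral}, the following lemma with $k=4\alpha(D)-1$ implies Lemma~\ref{lma:few}.

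\begin{lemma} \label{lma:extract}
Let $k\ge0$ be an integer.
Let $\cF$ be a family of pairwise parallel chordless properly coloured paths in~$D$, none of which eliminates another.
If $|\cF|>n^{7k}$, then $D$ has a neutral sequence with $k+1$ terms.
\end{lemma}

The idea of the proof is as follows.
We compare each path~$P$ with its lexicographic successor.
Since $P$ does not eliminate its successor, it has a passage, beyond the point where the two paths split, whose reverse is admitted by the successor.
At the cost of a factor~$n^7$, we may assume that all paths give the same passage and split at the same place.
We then repeat the argument with the initial segments up to that place.

\begin{proof}[Proof of Lemma~\ref{lma:extract}]
Let $t$ be the common length of the paths in~$\cF$.
The vertices of paths $P,Q\in\cF$ are always denoted by $p_0,\dots,p_t$ and $q_0,\dots,q_t$, respectively.

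We will construct families $\cF=\cF_0\supseteq\cF_1\supseteq\dots\supseteq\cF_{k+1}$, integers $t=s_0>s_1>\dots>s_{k+1}\ge1$ and properly coloured paths $R_1,\dots,R_{k+1}$ of length two.
Writing $\bx_j$ for the unique passage of~$R_j$, we require that, for each $0\le i\le k+1$,
\begin{enumerate}[label={\rm(F\arabic*)}]
	\item $|\cF_i|>n^{7(k-i)}$; \label{itm:F1}
	\item the paths $P^{s_i}$ for $P\in\cF_i$ are pairwise distinct and parallel; \label{itm:F2}
	\item $R_j$ is a subpath of $p_{s_i}\dots p_{t-1}$ for all $P\in\cF_i$ and $1\le j\le i$; \label{itm:F3}
	\item $\bz\perp\overline{\bx}_j$ for all $P\in\cF_i$, $\bz\in\core(P^{s_i})$ and $1\le j\le i$; \label{itm:F4}
	\item the sequence $\bx_1,\dots,\bx_i$ is neutral. \label{itm:F5}
\end{enumerate}
These conditions hold for $i=0$, and \ref{itm:F5} for $i=k+1$ proves the lemma.
So suppose that they hold for some $0\le i\le k$.

Let $\cF_i^-$ be obtained from $\cF_i$ by removing its lexicographically largest member.
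As $n^{7(k-i)}$ is an integer, \ref{itm:F1} gives $|\cF_i^-|\ge n^{7(k-i)}$.
For $P\in\cF_i^-$, let $\widehat{P}$ be the smallest member of~$\cF_i$ that is larger than~$P$, and let $r=r(P)$ be the largest integer with $P^r=\widehat{P}^{\,r}$.
By~\ref{itm:F2}, we have $1\le r<s_i$, and \ref{itm:E1} holds for $P$, $\widehat{P}$ and $s=s_i$.
Since $P$ does not eliminate~$\widehat{P}$, \ref{itm:E2} must fail.
So we can fix an index $m=m(P)$ such that
\begin{align}
	2\le m\le s_i-2, \qquad p_m\notin V(\widehat{P}^{\,s_i}) \qquad\text{and}\qquad \text{$\widehat{P}$ admits $\overline{P\langle m\rangle}$.} \label{eqn:m}
\end{align}
The second of these conditions implies that $m>r$.
Give $P$ the label
\[
	(r;\ p_{r-1},p_r,p_{r+1};\ p_{m-1},p_m,p_{m+1}).
\]
There are fewer than $n^7$ possible labels, as $1\le r<n$.
So some label is given to more than $n^{7(k-i-1)}$ members of~$\cF_i^-$.
Let $\cF_{i+1}$ be the set of these paths.
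Let $s_{i+1}:=r$ and $R_{i+1}:=p_{m-1}p_mp_{m+1}$, both of which are determined by the label.
Thus \ref{itm:F1} holds for $i+1$, and $\bx_{i+1}=P\langle m(P)\rangle$ for every $P\in\cF_{i+1}$.

\begin{claim}
Conditions \ref{itm:F2}--\ref{itm:F5} hold for $i+1$.
\end{claim}

\begin{proof}[Proof of claim]
Write $r$ for $s_{i+1}$.
The paths $P^r$ for $P\in\cF_{i+1}$ have a common first arc, and their last arc is determined by the label.
So they are parallel.
Suppose that $P^r=Q^r$ for some $P,Q\in\cF_{i+1}$ with $P<Q$.
The label also determines $p_{r+1}=q_{r+1}$, so $P^{r+1}=Q^{r+1}$.
Since $P<\widehat{P}\le Q$ in the lexicographic order, we get $\widehat{P}^{\,r+1}=P^{r+1}$.
This contradicts the definition of~$r(P)$.
Hence \ref{itm:F2} holds.

For the remaining conditions, consider any $P\in\cF_{i+1}$, and write $Q:=\widehat{P}$ and $m:=m(P)$.
Note that both $P$ and $Q$ lie in~$\cF_i$.

Since $r\le m-1$ and $m+1\le s_i-1\le t-1$, the path $R_{i+1}$ is a subpath of $p_r\dots p_{t-1}$.
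The same is true of $R_1,\dots,R_i$, by \ref{itm:F3} for~$i$ and because $r<s_i$.
Hence \ref{itm:F3} holds.

Next, let $\bz\in\core(P^r)$, say $\bz=P\langle h\rangle$ with $2\le h\le r-2$.
Then $\bz\in\core(P^{s_i})$, so $\bz\perp\overline{\bx}_j$ for all $j\le i$ by \ref{itm:F4} for~$i$.
Since $P^r=Q^r$, we also have $\bz=Q\langle h\rangle$.
By~\eqref{eqn:m}, $Q$ admits $\overline{\bx}_{i+1}$ and $p_m\notin\{q_{h-1},q_h,q_{h+1}\}$.
So Proposition~\ref{prop:admit} gives $\bz\perp\overline{\bx}_{i+1}$.
Hence \ref{itm:F4} holds.

Finally, let $1\le j\le i$.
Since $\bx_{i+1}\in\core(P^{s_i})$, \ref{itm:F4} for~$i$ gives $\bx_{i+1}\perp\overline{\bx}_j$.
It remains to show that $\overline{\bx}_{i+1}\perp\bx_j$.
We apply \ref{itm:F3} for~$i$ to both $Q$ and~$P$.
For~$Q$, it shows that $R_j=q_{h-1}q_hq_{h+1}$ for some $2\le h\le t-2$, so $\bx_j=Q\langle h\rangle$.
For~$P$, it shows that $p_m\notin V(R_j)$, since $m<s_i$ and $P$ is a path.
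As $Q$ admits $\overline{\bx}_{i+1}$, Proposition~\ref{prop:admit} gives $\overline{\bx}_{i+1}\perp\bx_j$.
Hence \ref{itm:F5} holds.
\end{proof}

This finishes the construction, and with it the proof of the lemma.
\end{proof}

\section{Tripartite tournaments} \label{sec:hard}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
The problem is clearly in NP.
We reduce from the problem of deciding whether a $2$-arc-coloured digraph~$D$ has an alternating cycle, which is NP-complete by~\cite{GSY}.
Let the colours be $1$ and~$2$.

Replace each arc $uv$ of~$D$, of colour~$i$ say, by a path of length three from $u$ to~$v$ through two new vertices, whose arcs have colours $i$, $3-i$, $i$ in this order.
The resulting digraph~$D'$ has no cycle of length two, and it has an alternating cycle if and only if $D$ does.
Each new vertex has exactly one outgoing arc in~$D'$.
Let $V_0:=V(D)$ and, for $j\in\{1,2\}$, let $V_j$ be the set of new vertices whose outgoing arc has colour~$j$.
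None of $V_0,V_1,V_2$ spans an arc of~$D'$.

For all $0\le i<j\le2$ and all $u\in V_i$ and $v\in V_j$ that are not adjacent in~$D'$, add the arc $uv$ with colour~$j$.
This gives a $2$-arc-coloured tripartite tournament~$T$ containing~$D'$.

Suppose that an alternating cycle~$C$ in~$T$ uses an added arc~$uv$, with $v\in V_j$ say.
The next arc of~$C$ leaves $v$ in colour~$3-j$, so it is an added arc as well.
Repeating this argument shows that every arc of~$C$ is an added arc.
This is impossible, as each added arc goes to a part of larger index.
Therefore $T$ and $D'$ have the same alternating cycles, and so $T$ has an alternating cycle if and only if $D$ does.
\end{proof}

\end{document}
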